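# A short proof of the Zhang–Kolb formula for local intersection numbers on products of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb, extending work of Zhang, gave an analytic formula for limits of local intersection numbers on the $d$-fold product of a semistable curve. He assumed a vanishing conjecture, which Amini later proved. We prove the conjecture and the formula together, for all $d$, from two short lemmas. The proof also gives the error term $O(1/n)$. As a complement, we compute the coefficients by a marriage condition.

## 1. The theorem

### The pairing

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field. Let $X$ be a proper regular strictly semistable curve over $R$ whose reduction graph $\Gamma$ has no multiple edges. Fix a total order on the vertex set $V$ of $\Gamma$. Fix $d\ge1$ and put $[d]=\{1,\dots,d\}$.

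The order identifies each edge with $[0,1]$. It therefore identifies each *cube* of $\Gamma^d$, meaning a product of $d$ edges, with $[0,1]^d$. A *simplex* of $\Gamma^d$ is a nonempty chain in $V^d$, for the product order, whose projection to each factor is one vertex or the two ends of an edge. Along a simplex, each coordinate changes at most once.

The theorem concerns the Gross–Schoen model $W$ of $X_K^d$, constructed in [GS, Prop. 6.11] and [K1, Thm. 3.3]. It is proper, regular and strictly semistable, and its special fibre has the following description.

- The components $C_v$ are indexed by $v\in V^d$. The projection $\mathrm{pr}_a:W\to X$ maps $C_v$ onto the component $X_{v_a}$.
- A set of components meets exactly when its indices form a simplex. The intersection is then transversal and connected.

Write $\operatorname{ldeg}_W(D_0\cdots D_d)$ for the intersection number of $d+1$ vertical $\mathbb R$-divisors.

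Over an extension of $K$ of degree $n$, resolving the base change of $X$ gives a curve whose graph $\Gamma_n$ is the $n$-fold subdivision of $\Gamma$, with the inherited orientations. Let $W_n$ be the corresponding product model. For functions $f_0,\dots,f_d$ on $\Gamma^d$, put
$$
\langle f_0,\dots,f_d\rangle_n=\frac1n\operatorname{ldeg}_{W_n}\prod_{i=0}^d\Big(\sum_v nf_i(v)\,C_v\Big),\tag{1}
$$
where $v$ runs over the vertices of $\Gamma_n^d$. This is Kolb's pairing $\langle f_0^{(n)},\dots,f_d^{(n)}\rangle_{W,n}$ of the piecewise affine interpolations. The inner factors $n$ appear because the new uniformizer has valuation $1/n$.

### The formula

A continuous function on $\Gamma^d$ is *smooth on simplices* if, in every cube and for every permutation $\sigma$, its restriction to $\{0\le x_{\sigma(1)}\le\dots\le x_{\sigma(d)}\le1\}$ extends smoothly to a neighbourhood in $\mathbb R^d$.

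For a partition $P$ of $[d]$, let
$$
\mathcal D_P=\{x\in(0,1)^d: x_a=x_b\iff a,b\text{ lie in the same block of }P\}.
$$
This set has one coordinate $x_B$ for each block $B$, and carries the measure $\prod_B dx_B$. Its connected components are convex. We call them *chambers*.

For $S\subseteq[d]$, let $\alpha(P,S)$ be the number of blocks that meet $S$. For $\varepsilon\in\{\pm1\}^d$, put $\varepsilon^S=\prod_{a\in S}\varepsilon_a$. For a function $f$ on $[0,1]^d$ and $x\in\mathcal D_P$, define
$$
\Delta_h^Sf(x)=2^{-d}\sum_{\varepsilon}\varepsilon^Sf(x+h\varepsilon),
\qquad
D_P^Sf(x)=\lim_{h\downarrow0}h^{-\alpha(P,S)}\Delta_h^Sf(x).
$$
This is Kolb's $D^v_{\alpha(v,P)}f$, where $v\in\mathbb F_2^d$ has support $S$.

Finally, let $I$ be the graph with one edge $0<1$. It is the reduction graph of the conic $xy=\pi z^2$. Write $\operatorname{ldeg}_{I^d}$ for the intersection number on the product model of this conic, and put
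$$
F_S=\sum_{w\in\{0,1\}^d}(-1)^{\sum_{a\in S}w_a}\,C_w .
$$

**Theorem 1.** *Let $d\ge1$ and let $f_0,\dots,f_d$ be smooth on simplices. Then the limits defining $D_P^Sf_i$ exist, and*
$$
\langle f_0,\dots,f_d\rangle_n=
\sum_P\frac1{2^{d+|P|}}
\sum_{\substack{S_0,\dots,S_d\subseteq[d]\\ \sum_i\alpha(P,S_i)=d+|P|}}
\operatorname{ldeg}_{I^d}(F_{S_0}\cdots F_{S_d})
\sum_Q\int_{\mathcal D_P}\prod_{i=0}^dD_P^{S_i}(f_i|_Q)
\;+\;O(1/n).
$$
*Here $P$ runs over the partitions of $[d]$ and $Q$ over the cubes of $\Gamma^d$.*

### Previous results

Zhang [Z, §3] proved the limit formula for $d=2$, using a different desingularization. Kolb [K2] proved it for every $d$ satisfying the *vanishing condition*
$$
\sum_i\alpha(P,S_i)<d+|P|\quad\Longrightarrow\quad\operatorname{ldeg}_{I^d}(F_{S_0}\cdots F_{S_d})=0.\tag{V}
$$
His proof rests on the intersection calculus of [K1]. There he conjectured (V) and verified it for $d=2,3$, and by computer for $d=4,5$. Amini [A, Thm. 1.8] proved (V) for all $d$, in his study of the combinatorial Chow ring in the basis $F_S$.

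The combination of [K1], [K2] and [A] is the only proof of the unconditional formula that I know. A general theory of local heights through $\delta$-forms is developed in [GK] and [BGK]. It is not needed here.

### What is new

1. **Condition (V) becomes a dimension count.** Lemma 2 is a moving lemma that remembers which coordinates a divisor depends on. It gives both the reduction to a single cube and (V), each in a few lines. No identities between the $F_S$ are used.
2. **The analysis becomes one use of the fundamental theorem of calculus.** Lemma 5 gives each block of $P$ its own step size. This replaces Kolb's partial Fourier inversions and Taylor expansions. The estimate is uniform, so the limit is an ordinary Riemann sum, and the rate $O(1/n)$ follows.
3. **In a suitable basis, every intersection number on $I^d$ is $0$ or $(-1)^d$.** This is Theorem 6. It is not needed for Theorem 1.

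The relations in §2, the original moving lemma and the reduction to cubes are due to Kolb [K1]. The Fourier expansion and the sorting of small cubes by diagonals come from [K2], which builds on [Z]. We prove all of these where we use them. The only inputs are the description of the models above, which is needed to state the theorem, and the basic rules for intersecting Cartier divisors [F, Ch. 2 and §20.1].

## 2. Three relations

Identify a function $g:V^d\to\mathbb R$ with the linear form $\sum_vg(v)C_v$ in the polynomial ring $\mathbb R[C_v:v\in V^d]$. In particular $\mathbf 1=\sum_vC_v$. Products of such functions are taken in this ring, not pointwise. For $\tau\subseteq V^d$, put $C_\tau=\prod_{v\in\tau}C_v$.

Let $\mathcal C(\Gamma^d)$ be the quotient by the following relations.

- **(R1)** $C_\tau=0$ if $\tau$ is nonempty and not a simplex.
- **(R2)** $C_v\cdot\mathbf 1=0$.
- **(R3)** $C_uC_v\cdot\ell=0$ if $u_a\ne v_a$ and $\ell$ depends only on the $a$-th coordinate.

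This is Kolb's combinatorial Chow ring, with real coefficients. A *degree map* is a linear functional on its part of degree $d+1$ that takes the value $1$ on $C_\tau$ for every simplex $\tau$ with $d+1$ vertices.

The intersection number $\operatorname{ldeg}_W$ is a degree map. Indeed, a product with a factor $C_\tau$ is computed by restricting the line bundles of the other factors to $\bigcap_{v\in\tau}C_v$. In (R1) this intersection is empty. In (R2) the divisor $\mathbf 1=\operatorname{div}\pi$ is principal. In (R3) the divisor $\ell$ is a combination of the pullbacks $\mathrm{pr}_a^*X_c=\sum_{w_a=c}C_w$. Their line bundles are trivial on $C_u\cap C_v$, because $\mathrm{pr}_a$ maps it into $X_{u_a}\cap X_{v_a}$, which is at most a point. Finally, the components of a simplex with $d+1$ vertices meet transversally in one point.

## 3. The moving lemma

**Lemma 2.** *Let $A\subseteq[d]$. Let $g_0$ be any function on $V^d$, and let $g_1,\dots,g_r$ depend only on the coordinates in $A$. Then in $\mathcal C(\Gamma^d)$ the product $g_0g_1\cdots g_r$ is a linear combination of monomials $C_\tau$, where $\tau$ is a simplex with $r+1$ vertices whose projections to $V^A$ are distinct. In particular, the product is zero if $r>|A|$.*

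*Proof.* The case $r=0$ is clear. By induction it suffices to treat $C_\tau\, g$, where $g=g_r$ and $\tau=\{v^1<\dots<v^r\}$ is a simplex with distinct projections to $V^A$.

For $1\le j<r$, choose a coordinate $a\in A$ in which $v^j$ and $v^{j+1}$ differ. Let $\ell_j$ be the indicator function of $\{w:w_a=v_a^{j+1}\}$. It equals $0$ on $v^1,\dots,v^j$ and $1$ on $v^{j+1},\dots,v^r$. Hence
$$
\ell=g(v^1)\,\mathbf 1+\sum_{j=1}^{r-1}\big(g(v^{j+1})-g(v^j)\big)\,\ell_j
$$
agrees with $g$ on $\tau$. By (R2) and (R3) we have $C_\tau\,\ell=0$, so
$$
C_\tau\, g=\sum_w(g-\ell)(w)\,C_\tau C_w .
$$
The function $g-\ell$ vanishes on $\tau$ and depends only on the coordinates in $A$. So $w$ contributes only if its projection to $V^A$ differs from those of $v^1,\dots,v^r$. By (R1), it contributes only if $\tau\cup\{w\}$ is a simplex. This completes the induction.

Each coordinate changes at most once along a simplex, so its vertices have at most $|A|+1$ distinct projections to $V^A$. This gives the last assertion. ∎

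**Corollary 3 (reduction to cubes).** *There is only one degree map on $\mathcal C(\Gamma^d)$. Consequently $\operatorname{ldeg}_{I^d}$ is invariant under $w\mapsto(1,\dots,1)-w$, and*
$$
\operatorname{ldeg}_W(g_0\cdots g_d)=\sum_Q\operatorname{ldeg}_{I^d}(g_0|_Q\cdots g_d|_Q),\tag{2}
$$
*where $g|_Q$ is the restriction of $g$ to the vertices of the cube $Q$.*

*Proof.* Uniqueness follows from Lemma 2 with $A=[d]$ and $r=d$. The map $w\mapsto(1,\dots,1)-w$ preserves simplices and relations, so it preserves the degree map.

Restriction to $Q$ sends each relation to zero or to a relation of the same type. Each simplex with $d+1$ vertices lies in exactly one cube. So the right side of (2) also defines a degree map. ∎

By uniqueness, our $\operatorname{ldeg}_{I^d}$ is the combinatorial degree map used in [K2].

**Corollary 4 (vanishing).** *Suppose that each $g_i$ depends only on the coordinates in $S_i$, and that $g_0\cdots g_d\ne0$ in $\mathcal C(\Gamma^d)$. Then*
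$$
\#\{i:S_i\cap B\ne\emptyset\}\ge|B|+1\quad\text{for every nonempty }B\subseteq[d].\tag{H}
$$
*In particular, (V) holds for every $d$.*

*Proof.* Suppose (H) fails for $B$, and put $A=[d]\setminus B$. Then at least $d+1-|B|=|A|+1$ of the sets $S_i$ lie in $A$. Choose $|A|+1$ of the corresponding factors. Since $|A|+1\le d$, there is at least one further factor. By Lemma 2 the product is zero, a contradiction.

Now $F_S$ depends only on the coordinates in $S$. If $F_{S_0}\cdots F_{S_d}\neq0$, summing (H) over the blocks of $P$ gives
$$
\sum_i\alpha(P,S_i)=\sum_{B\in P}\#\{i:S_i\cap B\ne\emptyset\}\ge d+|P|.\qquad∎
$$

## 4. Differences along a diagonal

Call $h>0$ *admissible* for $x\in\mathcal D_P$ if the intervals $(x_B-h,x_B+h)$, for $B\in P$, are disjoint and contained in $(0,1)$. For a given $x$, every sufficiently small $h$ is admissible.

**Lemma 5.** *Let $f:[0,1]^d\to\mathbb R$ be smooth on simplices. Then $D_P^Sf$ exists on $\mathcal D_P$, and it is bounded and Lipschitz on each chamber. Moreover,*
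$$
h^{-\alpha(P,S)}\Delta_h^Sf(x)=D_P^Sf(x)+O(h),
$$
*uniformly over $x\in\mathcal D_P$ and $h$ admissible for $x$.*

*Proof.* For $\varepsilon\in\{\pm1\}^d$, let $\varepsilon_B\in\mathbb R^d$ agree with $\varepsilon$ on $B$ and vanish elsewhere. Give each block its own step size by setting
$$
G(t)=2^{-d}\sum_\varepsilon\varepsilon^Sf\Big(x+\sum_{B\in P}t_B\varepsilon_B\Big),\qquad t\in[0,h]^P.
$$
Then $G(h,\dots,h)=\Delta_h^Sf(x)$.

Fix $\varepsilon$. Order the indices $a\in[d]$ by the value of $x_a$, breaking ties by $\varepsilon_a$ and then by $a$. Since $h$ is admissible, this order sorts the coordinates of $x+\sum_Bt_B\varepsilon_B$ for every $t\in[0,h]^P$. All these points therefore lie in one closed simplex, which depends only on $\varepsilon$ and the chamber of $x$. On that simplex, $f$ equals a smooth function $f_\varepsilon$. Thus $G$ is smooth, and its derivatives of each order are bounded independently of $x$ and $h$.

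Let $B_1,\dots,B_\alpha$ be the blocks that meet $S$. If $t_{B_j}=0$, then $G(t)=0$: changing the sign of one $\varepsilon_a$ with $a\in S\cap B_j$ cancels the terms in pairs.

Put $\partial=\prod_{j}\partial/\partial t_{B_j}$, and hold the other variables equal to $h$. The fundamental theorem of calculus gives
$$
\Delta_h^Sf(x)=\int_{[0,h]^\alpha}\partial G\;dt_{B_1}\cdots dt_{B_\alpha}
=h^\alpha\big(\partial G(0)+O(h)\big).
$$
For $\alpha=0$ this reads $G(h,\dots,h)=G(0)+O(h)$. In terms of directional derivatives,
$$
\partial G(0)=2^{-d}\sum_\varepsilon\varepsilon^S\,\partial_{\varepsilon_{B_1}}\cdots\partial_{\varepsilon_{B_\alpha}}f_\varepsilon(x).
$$
This does not depend on $h$, so it equals $D_P^Sf(x)$. The expression is bounded and Lipschitz on each chamber. ∎

## 5. Proof of Theorem 1

Apply (2) to $W_n$ in the definition (1). This writes $\langle f_0,\dots,f_d\rangle_n$ as a sum over the cubes of $\Gamma_n^d$. It suffices to treat those inside one cube $Q=[0,1]^d$ of $\Gamma^d$.

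Put $h=1/(2n)$. The small cubes have centres $x\in L=\{h,3h,\dots,1-h\}^d$ and vertices $x+h\varepsilon$. Label the vertex $x+h\varepsilon$ by the $w\in\{0,1\}^d$ with $\varepsilon_a=(-1)^{w_a}$. This reverses the natural labelling, which does not affect degrees by Corollary 3. Now $F_S$ is the function $\varepsilon^S$. By Fourier inversion, the restriction of $f_i$ to these vertices is $\sum_S\Delta_h^Sf_i(x)\,F_S$.

The sets $\mathcal D_P$ partition $(0,1)^d$, so the contribution of $Q$ is
$$
\sum_P\ \sum_{S_0,\dots,S_d}\operatorname{ldeg}_{I^d}(F_{S_0}\cdots F_{S_d})\cdot
n^d\sum_{x\in L\cap\mathcal D_P}\ \prod_{i=0}^d\Delta_h^{S_i}f_i(x).\tag{3}
$$

Fix $P$ and $S_0,\dots,S_d$. Put $p=|P|$ and $N=\sum_i\alpha(P,S_i)$. The step $h$ is admissible for every $x\in L\cap\mathcal D_P$. The boxes $\prod_B(x_B-h,x_B+h)$ around these points are disjoint. Each lies in one chamber and has volume $n^{-p}$. Their total volume is
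$$
n(n-1)\cdots(n-p+1)\,n^{-p}=1-O(1/n),
$$
while $\mathcal D_P$ has volume $1$. Lemma 5 and the Riemann sum estimate for Lipschitz functions therefore give
$$
n^d\sum_{x\in L\cap\mathcal D_P}\prod_i\Delta_h^{S_i}f_i(x)
=2^{-N}\,n^{\,d+p-N}\Big(\int_{\mathcal D_P}\prod_iD_P^{S_i}f_i+O(1/n)\Big).
$$

In (3), the terms with $N<d+p$ vanish by Corollary 4. The terms with $N>d+p$ are $O(1/n)$. The terms with $N=d+p$ are those of Theorem 1, up to $O(1/n)$. Summing over $Q$ completes the proof. ∎

The proof never uses that the $d$ factors are equal. It applies unchanged to a product $X_1\times\dots\times X_d$, which is the form stated in [A, Thm. 1.9].

## 6. Complement: the coefficients

Amini [A, Thm. 1.6] computed the degrees of monomials in the $C_w$ as signed products of binomial coefficients. Lemma 2 gives a simpler answer in another basis.

Identify the vertices of $I^d$ with the subsets of $[d]$, and put $M_S=\sum_{w\supseteq S}C_w$. This function depends only on the coordinates in $S$.

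**Theorem 6.** *The number $\operatorname{ldeg}_{I^d}(M_{S_0}\cdots M_{S_d})$ equals $(-1)^d$ if (H) holds, and $0$ otherwise. Consequently,*
$$
\operatorname{ldeg}_{I^d}(F_{S_0}\cdots F_{S_d})=(-1)^d\sum_{\substack{T_0\subseteq S_0,\dots,T_d\subseteq S_d\\ (T_0,\dots,T_d)\text{ satisfies (H)}}}(-2)^{|T_0|+\dots+|T_d|}.\tag{4}
$$

Condition (H) is Postnikov's dragon marriage condition [P] for the $d$ sets $\{i:a\in S_i\}$. It plays a similar role for the simplicial generators of Chow rings of matroids [BES]. We use no results from these papers.

*Proof.* If (H) fails, apply Corollary 4.

Suppose (H) holds. We first show that replacing $S_0$ by $[d]$ does not change the product. The difference $M_{S_0}-M_{[d]}$ is the sum of the $C_v$ with $S_0\subseteq v\subsetneq[d]$. Fix such a $v$ and put $B=[d]\setminus v$.

If $S$ meets $B$, then $M_S$ and $M_{S\cap B}$ agree at every vertex comparable with $v$. Hence $C_vM_S=C_vM_{S\cap B}$ by (R1). Since $S_0$ misses $B$, at least $|B|+1$ of $S_1,\dots,S_d$ meet $B$. Lemma 2 with $A=B$ now gives $C_vM_{S_1}\cdots M_{S_d}=0$, as required.

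The replacement preserves (H), so we may repeat it for every $S_i$. Thus all tuples satisfying (H) give the same product $M_{[d]}^{d+1}$.

To find its degree, put $y_j=M_{[j]}$, with $[0]=\emptyset$, and consider
$$
Z=(y_0-y_1)(y_1-y_2)\cdots(y_{d-1}-y_d)\,y_d .
$$
First expand $Z$ in the $C_w$. Each term $C_{w_0}\cdots C_{w_d}$ has $w_j\supseteq[j]$ and $j\notin w_{j-1}$ for $1\le j\le d$. If these vertices form a chain, then $w_0\subsetneq\dots\subsetneq w_d$, which forces $w_j=[j]$ for all $j$. So $Z$ has degree $1$.

Next expand $Z$ in the $y_j$. Suppose a term takes $y_{j-1}$ from the $j$-th bracket. Its first $j$ factors then depend only on the coordinates in $[j-1]$, so it vanishes by Lemma 2. Hence $Z=(-1)^dy_1\cdots y_d\,y_d$. So $y_1\cdots y_d\,y_d$ has degree $(-1)^d$, and its tuple satisfies (H) by Corollary 4.

Finally, $F_S(w)=\prod_{a\in S}(1-2w_a)$ gives $F_S=\sum_{T\subseteq S}(-2)^{|T|}M_T$, and (4) follows. ∎

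For example, for $d=2$ formula (4) gives $\operatorname{ldeg}_{I^2}(F_{\{1,2\}}^3)=6\cdot16-6\cdot32+64=-32$, in agreement with [K1].

**Corollary 7.** *If $f_0,\dots,f_d$ are continuous and smooth on each closed cube, then*
$$
\lim_{n\to\infty}\langle f_0,\dots,f_d\rangle_n=(-1)^d\sum_{(e_1,\dots,e_d)}\int_{\Gamma^d}\prod_{i=0}^d\Big(\prod_{a:\,i\in e_a}\frac{\partial}{\partial x_a}\Big)f_i ,
$$
*where the sum runs over the trees on $\{0,\dots,d\}$ with edges labelled $e_1,\dots,e_d$.*

*Proof.* Write $\partial^S=\prod_{a\in S}\partial/\partial x_a$. For smooth $f$, the fundamental theorem of calculus gives $\Delta_h^Sf=h^{|S|}(\partial^Sf+O(h))$. So $D_P^Sf$ equals $\partial^Sf$ if $\alpha(P,S)=|S|$, and is zero otherwise. A nonzero term in Theorem 1 therefore has $\sum_i|S_i|=d+|P|\le2d$.

By (H), each set $e_a=\{i:a\in S_i\}$ has at least two elements. Hence each has exactly two, and $|P|=d$. Condition (H) now says that any $k\ge1$ of the edges $e_a$ cover at least $k+1$ vertices. This means that they form a tree. In (4) only the term with all $T_i=S_i$ survives, so the coefficient in Theorem 1 is $2^{-2d}(-1)^d4^d=(-1)^d$. ∎

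For $d=3$ this is the explicit formula in the arXiv version of [K2], except that the overall sign printed there is $+$. The sign $-$ agrees with the values $-64$ in Kolb's table in [K1].
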